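\documentclass[journal,12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{Massive MIMO for Wireless Sensing with Arbitrary Channels and Any Number of Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the detection and estimation of a Gaussian signal by $N$ amplify-and-forward sensors that share a coherent multiple access channel to a fusion center with $M$ antennas. Jiang, Chen, Swindlehurst and L\'opez-Salcedo showed that the sensor power can be scaled by $1/M$ when the fading is i.i.d.\ Rayleigh, $N$ is fixed and $M\to\infty$. We remove all three assumptions. Their limiting water-filling value is a lower bound on the optimal signal-to-noise ratio for every channel matrix with the same column norms. It is the exact worst case if and only if an explicit effective number of sensors is at most $M$. For general $M$ and $N$ we give a concave program, water-filling with one additional shared beam, whose value is achievable on every channel. This program determines both the worst-case performance and the mean performance under Rayleigh fading up to a universal constant factor in power, for arbitrary path losses and noise levels. As $M\to\infty$ the factor tends to one if $N/M\to0$, and also if $N/M\to\infty$ and the sensors are identical. A polynomial-time algorithm attains the water-filling value with arbitrarily little extra power, and the general value with a constant factor of extra power.
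\end{abstract}

\section{Introduction}
\subsection{Background}
In an amplify-and-forward wireless sensor network, each sensor scales a noisy measurement by a complex gain and transmits it to a fusion center (FC). For orthogonal channels, the optimal power allocation is of water-filling type \cite{Cui}. For a coherent multiple access channel and a multi-antenna FC, the choice of gains is a non-convex problem.

Jiang \emph{et al.} \cite{Jiang} solved this problem in a limit. With $N$ fixed and i.i.d.\ Rayleigh fading, the channels become orthogonal as the number of antennas $M$ grows, a property known as favorable propagation. Their Theorem~1 concludes that the Neyman-Pearson (NP) detector retains its performance when every sensor's power is scaled by $1/M$, in analogy with cellular systems \cite{Ngo}. Later work treats correlated sources \cite{Shirazinia}, imperfect channel state information (CSI) \cite{Chawla} and wirelessly powered sensors \cite{Mai}. The large-array results in these papers also rest on asymptotic orthogonality. For a large number of sensors with equal noise levels, Banavar \emph{et al.} \cite{Banavar} bounded the optimum from below by the single-antenna value, and from above by the values without fading and without sensing noise. They also gave an upper bound on the antenna gain when $M$ and $N$ grow together.

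Two questions remain. Does the $1/M$ law hold when the channels are far from orthogonal, as they are for clustered line-of-sight sensors? What replaces it when the sensors are as numerous as the antennas, or more so? We answer both.

\subsection{Contributions}
Let $g^*(\bH,P)$ be the largest signal-to-noise ratio (SNR) attainable on the channel $\bH$ with sum power $P$, and let $W(P)$ be the water-filling value of \cite{Jiang}. Our results are as follows.

(1) Every channel performs at least as well as orthogonal channels with the same norms. This holds for all $M$ and $N$, for per-sensor power limits and for correlated measurement noise (Theorem~\ref{th:1}). Favorable propagation is therefore the least favorable case. The proof is a reduction to Ball's complex plank theorem \cite{Ball}.

(2) We define a concave program $L(P)\ge W(P)$ and prove that $g^*(\bH,P)\ge L(P)$ for every $\bH$. The worst-case SNR is at most $\frac43L(P)$, and we characterize exactly when it equals $W(P)$ (Theorem~\ref{th:2}). For identical sensors and moderate SNR targets, the $1/M$ law becomes a $1/\max\{M,N\}$ law.

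(3) Under Rayleigh fading, for all $M\ge2$, all $N$ and all sensor parameters,
\[
L\big((1-1/M)P\big)\le \E\, g^*(\bH,P)\le L(CP),
\]
where $C$ is a universal constant. It can be replaced by $1+o(1)$, uniformly in $P$, if $N/M\to0$, or if $N/M\to\infty$ and the sensors are identical (Theorem~\ref{th:3}). It follows that $L$ also gives the worst-case power requirement up to a universal factor.

(4) A randomized polynomial-time algorithm attains $W(P)$ with power $(1+\epsilon)P$, and attains $L(P)$ on average with power $11P$ (Theorem~\ref{th:4}).

As in the gain optimization problem of \cite{Jiang}, the gains may depend on $\bH$. Proposition~\ref{pr:1} shows that this dependence is needed. We do not treat the energy detector.

\subsection{Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:arb} treats arbitrary channels, Section~\ref{sec:ray} treats Rayleigh fading, and Section~\ref{sec:alg} computes the gains. Section~\ref{sec:con} concludes and states what is left open. The longer proofs are in the appendices.

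Bold letters denote vectors and matrices, $\|\cdot\|$ is the Euclidean or spectral norm, and $x^+=\max\{x,0\}$. Throughout, $\xi$ is exponential with mean one. The variable $B$ is the squared modulus of one coordinate of a uniform unit vector in $\C^M$. Thus $\E B=1/M$ and $\Pr(B\ge s)=(1-s)^{M-1}$ on $[0,1)$. We write $X\ge_{\rm st}Y$ if $\Pr(X\ge s)\ge\Pr(Y\ge s)$ for all $s$.

\section{Signal Model and Beam Formulation}\label{sec:model}
Sensor $i$ observes $\theta+v_i$, where $\theta=0$ under $\mathcal H_0$ and $\theta\sim\mathcal{CN}(0,\sigma_\theta^2)$ under $\mathcal H_1$. It applies a gain $a_i$, and the FC receives
\[
\by=\bH\ba\,\theta+\bH\mathbf D\mathbf v+\mathbf n .
\]
Here $\bH=[\mathbf h_1\cdots\mathbf h_N]\in\C^{M\times N}$ and $\mathbf D=\mathrm{diag}\{\ba\}$. The noises $\mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf V)$ and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\sigma_n^2\mathbf I)$ are independent of each other and of $\theta$. Except in Theorem~\ref{th:1}, $\mathbf V$ is diagonal with entries $\sigma_{v,i}^2>0$. With $\mathbf C_w=\bH\mathbf D\mathbf V\mathbf D^H\bH^H+\sigma_n^2\mathbf I$, the SNR is
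\begin{equation}\label{eq:g}
g(\ba)=\ba^H\bH^H\mathbf C_w^{-1}\bH\ba=\max_{\|\bu\|=1}\frac{|\bu^H\bH\ba|^2}{\bu^H\mathbf C_w\bu}.
\end{equation}
By \cite[Secs.~II and III]{Jiang}, the NP detector and the linear minimum mean squared error estimator satisfy
\[
P_D=P_{FA}^{\,1/(1+\sigma_\theta^2g(\ba))},\qquad \mathrm{MSE}=\frac1{\sigma_\theta^{-2}+g(\ba)} .
\]
Each bound on $g$ therefore bounds both quantities. We set $g^*(\bH,P)=\max\{g(\ba):\|\ba\|^2\le P\}$.

Write $\mathbf h_i=\sqrt{\gamma_i}\,\be_i$ with $\gamma_i>0$ and $\|\be_i\|=1$. Define the increasing concave functions
\[
\varphi_i(p)=\frac{\gamma_ip}{\sigma_n^2+\sigma_{v,i}^2\gamma_ip}.
\]
The next lemma is the known single-antenna solution \cite{Banavar,Jiang}, applied behind a receive beam.

\begin{lemma}\label{le:1}
We have
\begin{equation}\label{eq:beam}
g^*(\bH,P)=\max_{\|\bu\|=1}\sum_{i=1}^N\varphi_i\big(P|\be_i^H\bu|^2\big).
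\end{equation}
For a given $\bu$, put $c_i=\bu^H\mathbf h_i$. The gains $a_i\propto\bar c_i/(\sigma_n^2+\sigma_{v,i}^2P|c_i|^2)$ with $\|\ba\|^2=P$ achieve at least the sum in \eqref{eq:beam}.
\end{lemma}
\begin{IEEEproof}
Scaling $\ba$ up does not decrease \eqref{eq:g}, so take $\|\ba\|^2=P$. The ratio in \eqref{eq:g} is then
\[
\Big|\sum_ia_ic_i\Big|^2\Big/\sum_i|a_i|^2\big(\sigma_{v,i}^2|c_i|^2+\sigma_n^2/P\big).
\]
The Cauchy--Schwarz inequality gives its maximum over $\ba$ and the maximizer.
\end{IEEEproof}

We compare $g^*$ with three concave programs in nonnegative variables:
\begin{align}
W(P)&=\max\Big\{\sum_i\varphi_i(p_i):\ \sum_ip_i\le P\Big\},\label{eq:W}\\
L(P)&=\max\Big\{\sum_i\E\,\varphi_i(p_i+qB):\ q+\sum_ip_i\le P\Big\},\label{eq:L}\\
U(P)&=\max\Big\{\sum_i\varphi_i(p_i+q/M):\ q+\sum_ip_i\le P\Big\}.\label{eq:U}
\end{align}
With $\gamma_i=M/d_i^\alpha$, where $d_i$ is the distance to the FC and $\alpha$ is the path loss exponent, \eqref{eq:W} is the limiting problem of \cite{Jiang}. In \eqref{eq:L}, the power $q$ is paid once and benefits every sensor through the gain $B$ of a random beam.

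Setting $q=0$ and using Jensen's inequality gives $W\le L\le U$. Also, $\xi$ has the law of $B\Gamma$, where $\Gamma$ is an independent $\mathrm{Gamma}(M,1)$ variable. Hence
\begin{equation}\label{eq:jensen}
\E\chi(\xi)\le\E\chi(MB)\quad\text{for every concave }\chi .
\end{equation}

\section{Neyman-Pearson Detection on Arbitrary Channels}\label{sec:arb}
\subsection{Energy Efficiency}
Ball's complex plank theorem \cite{Ball} states the following. If $\be_1,\dots,\be_N$ are complex unit vectors and $t_i\ge0$ sum to one, then some unit vector $\bu$ has $|\be_i^H\bu|^2\ge t_i$ for all $i$. See \cite{OM} for a short proof and \cite{GKP} for an extension to polynomials.

\begin{theorem}\label{th:1}
Let $\mathbf V$ be any covariance matrix and let $p_i\ge0$. Let $g^\circ$ be the SNR of $N$ mutually orthogonal channels with squared norms $\gamma_i$ and sensor powers $p_i$. For every $M$ and every $\bH$ with $\|\mathbf h_i\|^2=\gamma_i$, there are gains with $|a_i|^2\le p_i$ for all $i$ and $g(\ba)\ge g^\circ$. For diagonal $\mathbf V$ this reads
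\begin{equation}\label{eq:th1}
g(\ba)\ge\sum_{i=1}^N\frac{\gamma_ip_i}{\sigma_n^2+\sigma_{v,i}^2\gamma_ip_i}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\mathbf Q=\mathrm{diag}\{\sqrt{\gamma_ip_i}\}$. By \eqref{eq:g}, some unit vector $\bw\in\C^N$ satisfies
\[
g^\circ=\frac{|\bw^H\mathbf Q\mathbf 1|^2}{\bw^H\mathbf Q\mathbf V\mathbf Q\bw+\sigma_n^2}.
\]
Ball's theorem gives a unit vector $\bu$ with $|\be_i^H\bu|\ge|w_i|$ for all $i$. Set $a_i=\bar w_i\sqrt{\gamma_ip_i}/(\bu^H\mathbf h_i)$, with $a_i=0$ if $w_i=0$. Then $|a_i|^2\le p_i$ and $\bu^H\bH\mathbf D=\bw^H\mathbf Q$. The ratio in \eqref{eq:g} at this $\bu$ is therefore $g^\circ$.
\end{IEEEproof}

The right side of \eqref{eq:th1} depends only on the products $\gamma_ip_i$. Whenever $\|\mathbf h_i\|^2$ grows linearly in $M$, each sensor can thus scale its power by $1/M$ and keep the performance that \cite{Jiang} obtains in the limit. Without knowledge of the channel phases, the comparison is reversed.

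\begin{proposition}\label{pr:1}
Multiply the columns of $\bH$ by independent uniform phases. If $\ba$ does not depend on these phases, then $\E g(\ba)\le\sum_i\varphi_i(|a_i|^2)$.
\end{proposition}
\begin{IEEEproof}
Completing the square gives
\[
g(\ba)=\min_{\mathbf c\in\C^N}\big\{\mathbf c^H\mathbf V^{-1}\mathbf c+\|\bH\mathbf D(\mathbf 1-\mathbf c)\|^2/\sigma_n^2\big\}.
\]
For fixed $\mathbf c$, the squared norm has mean $\sum_i\gamma_i|a_i|^2|1-c_i|^2$. Now minimize over each $c_i$.
\end{IEEEproof}

\subsection{The Worst Channel}
When $N>M$ the channels cannot all be orthogonal, and \eqref{eq:th1} may be pessimistic. Define
\[
g_{\min}(P)=\min\{g^*(\bH,P):\ \bH\in\C^{M\times N},\ \|\mathbf h_i\|^2=\gamma_i\}.
\]
To take the dimension into account, we use a random beam.

\begin{lemma}\label{le:2}
Let $\be_1,\dots,\be_N\in\C^M$ be unit vectors, and let $t_i\ge0$ with $T=\sum_it_i\le1$. There is a random unit vector $\bu$ such that
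\[
|\be_i^H\bu|^2\ge_{\rm st}t_i+(1-T)B\quad\text{for every }i .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:A}.
\end{IEEEproof}

Let $\lambda>0$ be the Lagrange multiplier of the power constraint in \eqref{eq:W}, and put
\[
N_{\rm eff}=\sum_{i=1}^N\min\Big\{1,\frac{\gamma_i}{\lambda\sigma_n^2}\Big\}\le N .
\]
A sensor that is active under water-filling counts as one. An inactive sensor counts as a fraction.

\begin{theorem}\label{th:2}
For all $M$, $N$, $P>0$ and all sensor parameters,
\begin{equation}\label{eq:th2}
\max\big\{W(P),\tfrac34U(P)\big\}\le L(P)\le g_{\min}(P)\le U(P).
\end{equation}
If $N_{\rm eff}\le M$, and in particular if $N\le M$, then $g_{\min}(P)=L(P)=W(P)$. If $N_{\rm eff}>M$, then $L(P)>W(P)$, so every channel strictly exceeds the water-filling value.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:B}.
\end{IEEEproof}

\subsection{Identical Sensors}
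\begin{corollary}\label{co:1}
Let $\gamma_i=M\beta$ and $\sigma_{v,i}^2=\sigma_v^2$ for all $i$, and let $0<g_0\le N/(2\sigma_v^2)$. The least power that achieves the SNR $g_0$ on every channel lies between $P_0$ and $4P_0$, where
\[
P_0=\frac{\sigma_n^2g_0}{\beta\max\{M,N\}} .
\]
\end{corollary}
\begin{IEEEproof}
By concavity, $U(P)=N\varphi_1(P/\min\{M,N\})$. Hence $U(P_0)\le g_0$, and
\[
U(4P_0)=\frac{4g_0}{1+4\sigma_v^2g_0/N}\ge\frac43g_0 .
\]
Apply \eqref{eq:th2}.
\end{IEEEproof}

For $N>M$, the water-filling formula therefore overestimates the required power by a factor of order $N/M$.

\section{Rayleigh Fading with Any Number of Sensors}\label{sec:ray}
The SNR saturates at $\sum_i\sigma_{v,i}^{-2}$. Near saturation, the factor $3/4$ in \eqref{eq:th2} gives no information about the required power. We now prove a converse in terms of power that holds over the whole range.

Let the channels $\mathbf h_i\sim\mathcal{CN}(\mathbf 0,\beta_i\mathbf I_M)$ be independent. In this section $\varphi_i$, $L$ and $g_{\min}$ are defined with the nominal values $\gamma_i=M\beta_i$.

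\begin{theorem}\label{th:3}
There is a universal constant $C$ such that, for all $M\ge2$, $N$, $P$, $\beta_i$ and noise variances,
\begin{equation}\label{eq:th3}
L\big((1-\tfrac1M)P\big)\le g_{\min}\big((1-\tfrac1M)P\big)\le\E\,g^*(\bH,P)\le L(\kappa P)
\end{equation}
holds with each of the following values of $\kappa$.
\begin{enumerate}
\item[(a)] $\kappa=C$. Moreover, $g^*(\bH,P)\le L(CP)$ with probability at least $1-e^{-M}$.
\item[(b)] $\kappa=(1+C\sqrt{N/M})^2$.
\item[(c)] $\kappa=1+\epsilon$, if the sensors are identical and $N/M\ge c(\epsilon)$. The threshold $c(\epsilon)$ depends only on $\epsilon>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

Since $L=W$ for $N\le M$, part (b) extends the formula of \cite{Jiang} from fixed $N$ to all $N=o(M)$, uniformly in the power and the sensor parameters. Part (c) shows that $L$ is also asymptotically exact at the other extreme, as $M\to\infty$.

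A gap between the worst case and Rayleigh fading is unavoidable at intermediate loads. Take $N=M$ identical sensors and let $P\to0$. Then $\sigma_n^2L(P)/P\to M\beta$, whereas $\sigma_n^2\E g^*/P\to\E\|\bH\|^2$, which is $(4+o(1))M\beta$ for large $M$. Hence $C\ge4$.

\begin{corollary}\label{co:2}
For all $M$, $N$, $P$ and all sensor parameters, $L(P)\le g_{\min}(P)\le L(2CP)$.
\end{corollary}
\begin{IEEEproof}
For $M\ge2$, use \eqref{eq:th3}. For $M=1$, both $g_{\min}(P)$ and $L(P)$ equal $\sum_i\varphi_i(P)$.
\end{IEEEproof}

Thus, up to a universal factor in power, no channel is worse than i.i.d.\ Rayleigh fading is on average.

\section{Sensor Gain Optimization}\label{sec:alg}
The proof of Lemma~\ref{le:2} does not give an efficient construction. We therefore generate beams by a Markov chain. It acts on an unnormalized beam $\bb\in\C^M$, with $z_i=\be_i^H\bb$. Its parameters are thresholds $t_i>0$, a noise level $s\ge0$, small numbers $\eta,h>0$, and a number of rounds $n$. Start from $\bb=\mathbf 0$ and perform the following steps for $m=1,\dots,n$.
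\begin{enumerate}
\item \emph{Repair.} While some $k$ has $|z_k|^2<t_k$, put $r_k=(1+\eta)t_k$, draw $\omega$ uniformly from the unit circle, and set
\begin{equation}\label{eq:repair}
z_k'=\frac{z_k+\sqrt{r_k}\,\omega}{1+\bar z_k\omega/\sqrt{r_k}},\qquad \bb\leftarrow\bb+(z_k'-z_k)\be_k .
\end{equation}
Record the resulting vector as $\bb_m$.
\item \emph{Refresh.} Set $\bb\leftarrow e^{-h/2}\bb+\sqrt{s(1-e^{-h})}\,\boldsymbol\zeta$, with a new $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$.
\end{enumerate}
The output is $\bb_m$ for a uniformly chosen $m$. The repair step is a randomized form of the maximum principle argument in \cite{Ball,OM}. It raises $|z_k|^2$ to $r_k$ without decreasing the mean of any subharmonic function of $z_j$, for any $j$.

\begin{lemma}\label{le:3}
Let $R=sM+\sum_it_i$, $\varrho=R/\min_it_i$ and $0<\delta\le1/2$. For suitable $\eta,h,n$, the expected number of arithmetic operations is polynomial in $M,N,\varrho,1/\delta$, and the output $\bb$ satisfies
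\begin{enumerate}
\item[(i)] $|\be_i^H\bb|^2\ge t_i$ for all $i$;
\item[(ii)] $\E\|\bb\|^2\le(1+\delta)R$;
\item[(iii)] $s\Pr(|\be_i^H\bb|^2\le y)\le(1+\delta)y$ for all $i$ and all $y>0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:D}.
\end{IEEEproof}

\begin{theorem}\label{th:4}
Let $M\ge2$, $0<\epsilon\le1$, and $p_i,q\ge0$ with $q+\sum_ip_i=P>0$. For every $\bH$, in expected time polynomial in $M$, $N$ and $1/\epsilon$, one can compute
\begin{enumerate}
\item[(a)] gains with $\|\ba\|^2\le(1+\epsilon)P$ and $g(\ba)\ge\sum_i\varphi_i(p_i)$;
\item[(b)] random gains with $\|\ba\|^2\le11P$ and $\E g(\ba)\ge\sum_i\E\varphi_i(p_i+qB)$.
\end{enumerate}
Optimal allocations in \eqref{eq:W} and \eqref{eq:L} give the values $W(P)$ and $L(P)$, respectively.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{le:1}, a vector $\bb$ yields gains of power $\|\bb\|^2$ and SNR at least $\sum_i\varphi_i(|\be_i^H\bb|^2)$.

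For (a), take $\delta=\epsilon/7$, $s=0$ and $t_i=p_i+\delta P/N$. Repeat the algorithm until $\|\bb\|^2\le(1+\delta)^3P$, which is at most $(1+\epsilon)P$. By (ii) and Markov's inequality, each run succeeds with probability at least $\delta/2$. Now use (i).

For (b), take $\delta=1/100$, $s=5q/M$ and $t_i=5p_i+\delta P/N$, so that $R=(5+\delta)P$. Repeat until $\|\bb\|^2\le11P$. By (ii), each run succeeds with probability at least $0.53>(1+\delta)/2$. By (iii), the accepted vector has $s\Pr(|\be_i^H\bb|^2\le y)\le2y$. With $Y$ uniform on $[0,2]$, this and (i) give
\[
|\be_i^H\bb|^2\ge_{\rm st}\max\{t_i,\,sY/4\}\ge\tfrac15t_i+\tfrac15sY\ge p_i+qY/M .
\]
The variables $MB$ and $Y$ both have mean one. The distribution function of $MB$ is concave, so it lies first above and then below that of $Y$. Hence $\E\chi(Y)\ge\E\chi(MB)$ for every concave $\chi$, which proves (b).
\end{IEEEproof}

The chain uses only the directions $\be_i$. Under Rayleigh fading we may therefore average over the norms, as in Appendix~\ref{app:C}. At power $22CP$, the algorithm then has a mean SNR of at least $L(CP)\ge\E g^*(\bH,P)$. It is thus within a universal power factor of the optimum of the non-convex problem, for every $N$.

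\section{Conclusion}\label{sec:con}
When the gains can adapt to the channel, the $1/M$ power law requires neither favorable propagation nor a limit. The water-filling value is guaranteed on every channel, and it is the exact worst case precisely when $N_{\rm eff}\le M$. For any number of sensors, the program \eqref{eq:L} gives the required power up to a universal factor, both in the worst case and under Rayleigh fading.

We have not determined the exact worst case when $N_{\rm eff}>M\ge2$, nor the best constant $C$. We have also not computed the exact Rayleigh limit when $N/M$ tends to a positive constant. By \eqref{eq:beam}, that limit is the ground state energy of a complex spherical perceptron. Free energy formulas for the real perceptron were obtained recently in \cite{OpenAI,CM}.

\appendices
\numberwithin{equation}{section}
\section{Proof of Lemma~\ref{le:2}}\label{app:A}
The case $M=1$ is trivial, and the case $T=1$ is Ball's theorem. Assume $M\ge2$ and $T<1$. We use partial Bergman kernels, which are known to be small near a hypersurface on which high-order vanishing is imposed \cite{Berman,DX}. The case needed here is elementary.

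Let $\sigma$ be the uniform probability measure on the unit sphere of $\C^M$. Let $\mathcal P_n\subset L^2(\sigma)$ be the space of homogeneous holomorphic polynomials of degree $n$. Its dimension is $d_n=\binom{n+M-1}{M-1}$. For a subspace $\mathcal V\subset\mathcal P_n$ with orthonormal basis $\{f_j\}$, put
\[
K_{\mathcal V}(\bu)=\sum_j|f_j(\bu)|^2=\max\{|f(\bu)|^2:\ f\in\mathcal V,\ \|f\|=1\}.
\]
Then $\int K_{\mathcal V}\,d\sigma=\dim\mathcal V$, and $K_{\mathcal V}$ increases with $\mathcal V$.

Write $z_i=\be_i^H\bu$, and let $\mathcal V_{i,k}$ consist of the multiples of $z_i^k$ in $\mathcal P_n$. Choose orthonormal coordinates with $u_1=z_i$. The monomials $\bu^{\mathbf m}$ are orthogonal, with squared norms $\mathbf m!/(n!\,d_n)$. Therefore
\begin{equation}\label{eq:bin}
K_{\mathcal V_{i,k}}(\bu)=d_n\sum_{|\mathbf m|=n,\ m_1\ge k}\frac{n!}{\mathbf m!}|\bu^{\mathbf m}|^2=d_n\Pr\big(\mathrm{Bin}(n,|z_i|^2)\ge k\big).
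\end{equation}

Let $\mathcal V_n$ consist of the multiples of $\prod_jz_j^{\lfloor nt_j\rfloor}$ in $\mathcal P_n$. Define the probability measure $\nu_n=K_{\mathcal V_n}\sigma/\dim\mathcal V_n$, and let $\nu$ be a weak limit of a subsequence. We show that $\bu\sim\nu$ has the required property.

Fix $i$ and $0<s<1-T$. Let $\mathcal V_n'\subset\mathcal V_n$ consist of the multiples of $z_i^{\lfloor ns\rfloor}\prod_jz_j^{\lfloor nt_j\rfloor}$. The multiples of a nonzero form of degree $k$ make up a space of dimension $d_{n-k}$. Hence
\[
\frac{\dim\mathcal V_n}{d_n}\to(1-T)^{M-1},\qquad\frac{\dim\mathcal V_n'}{d_n}\to(1-T-s)^{M-1}.
\]
Also $\mathcal V_n'\subset\mathcal V_{i,k}$ with $k=\lfloor ns\rfloor+\lfloor nt_i\rfloor$. Fix $\delta>0$ and let $F=\{|z_i|^2\ge t_i+s-\delta\}$. By \eqref{eq:bin} and Chebyshev's inequality, $K_{\mathcal V_n'}=o(d_n)$ uniformly outside $F$. Consequently
\[
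\int_FK_{\mathcal V_n}\,d\sigma\ge\int_FK_{\mathcal V_n'}\,d\sigma=\dim\mathcal V_n'-o(d_n).
\]
Since $F$ is closed, $\nu(F)\ge(1-s/(1-T))^{M-1}$. Letting $\delta\downarrow0$ gives
\[
\nu\{|z_i|^2\ge t_i+s\}\ge\Pr\big((1-T)B\ge s\big).
\]
The case $s=0$ follows by letting $s\downarrow0$.

\section{Proof of Theorem~\ref{th:2}}\label{app:B}
\emph{Lower bound on $g_{\min}$.} Take an optimizer of \eqref{eq:L}. It uses all the power. Apply Lemma~\ref{le:2} with $t_i=p_i/P$. Since each $\varphi_i$ is increasing, the mean of the sum in \eqref{eq:beam} is at least $L(P)$. Hence $g^*(\bH,P)\ge L(P)$.

\emph{Upper bound on $g_{\min}$.} Take an optimizer of \eqref{eq:U}, and put
\[
x_i=p_i+q/M,\qquad\lambda_i=\varphi_i'(x_i),\qquad\Lambda=\max\Big\{\max_i\lambda_i,\ \frac1M\sum_i\lambda_i\Big\}.
\]
First-order optimality gives $\sum_i\lambda_ix_i=\Lambda P$. Append numbers from $(0,\Lambda]$ to the list $(\lambda_i)$ until its sum is $M\Lambda$. The list is then majorized by $(\Lambda,\dots,\Lambda,0,\dots,0)$, with $M$ nonzero entries.

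By Horn's theorem \cite{Horn}, a list majorized by a given spectrum is the diagonal of a Hermitian matrix with that spectrum. Here this matrix is $\mathbf Y^H\mathbf Y$, where $\mathbf Y$ has $M$ rows and $\mathbf Y\mathbf Y^H=\Lambda\mathbf I_M$. The same construction is used for CDMA sequences in \cite{VA}. Normalizing the first $N$ columns of $\mathbf Y$ gives unit vectors with $\sum_i\lambda_i\be_i\be_i^H\preceq\Lambda\mathbf I_M$. For these directions and every unit $\bu$, concavity gives
\[
\sum_i\varphi_i(P|\be_i^H\bu|^2)\le U(P)+\sum_i\lambda_i\big(P|\be_i^H\bu|^2-x_i\big)\le U(P).
\]

\emph{Comparison of $L$ and $U$.} Let $f(x)=x/(1+x)$. Integration by parts gives
\[
f(x)-\E f(x\xi)=f(x)\,\E\frac{1-\xi}{1+x\xi}=f(x)\,\E\frac{x\xi}{(1+x\xi)^2}\le\frac14f(x).
\]
The function $y\mapsto\varphi_i(p_i+y)-\varphi_i(p_i)$ has the form $c_1f(c_2y)$ with $c_1,c_2>0$. Together with \eqref{eq:jensen}, this shows that $\E\varphi_i(p_i+qB)\ge\frac34\varphi_i(p_i+q/M)$. Hence $L\ge\frac34U$.

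\emph{The threshold.} Let $(p_i^\circ)$ solve \eqref{eq:W}, and put $\lambda_i^\circ=\varphi_i'(p_i^\circ)=\min\{\lambda,\gamma_i/\sigma_n^2\}$. Then $\sum_i\lambda_i^\circ p_i^\circ=\lambda P$ and $\sum_i\lambda_i^\circ=\lambda N_{\rm eff}$. If $N_{\rm eff}\le M$, every feasible point of \eqref{eq:U} satisfies
\[
\sum_i\varphi_i(p_i+q/M)\le W(P)+\sum_i\lambda_i^\circ(p_i+q/M-p_i^\circ)\le W(P).
\]
So $U(P)=W(P)$. If $N_{\rm eff}>M$, take $p_i=(1-\epsilon)p_i^\circ$ and $q=\epsilon P$ in \eqref{eq:L}. The derivative of the objective at $\epsilon=0$ is $\lambda P(N_{\rm eff}/M-1)>0$, so $L(P)>W(P)$.

\section{Proof of Theorem~\ref{th:3}}\label{app:C}
Let $\bG$ be the $N\times M$ matrix with rows $\mathbf h_i^H/\sqrt{\beta_i}$. Its entries are i.i.d.\ $\mathcal{CN}(0,1)$, and by Lemma~\ref{le:1},
\begin{equation}\label{eq:ray}
g^*(\bH,P)=\max_{\|\bu\|=1}\sum_i\varphi_i\big(P|(\bG\bu)_i|^2/M\big).
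\end{equation}

\subsection{Lower Bound}
The squared row norms $\Gamma_i$ of $\bG$ are independent of the directions $\be_i$, and $\E\Gamma_i^{-1}=1/(M-1)$. Since $x\mapsto\varphi_i(1/x)$ is convex,
\[
\E\varphi_i(P\Gamma_ix/M)\ge\varphi_i\big((1-1/M)Px\big)\quad\text{for }x\ge0 .
\]
Given the directions, choose $\bu$ to be optimal for the nominal norms and the power $(1-1/M)P$. Averaging over the $\Gamma_i$ proves the middle inequality in \eqref{eq:th3}. The first inequality is part of Theorem~\ref{th:2}.

\subsection{Two Lemmas and Part (b)}
The first lemma adapts an argument of Schechtman \cite{Schechtman} to complex matrices.

\begin{lemma}\label{le:4}
Let $\mathbf X$ be an $n\times m$ matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries, and let $\boldsymbol\zeta\sim\mathcal{CN}(\mathbf 0,\mathbf I_n)$. Let $\Phi:\C^n\to\mathbb R$ be $1$-Lipschitz, with $\Phi(\omega\by)=\Phi(\by)$ whenever $|\omega|=1$. Put
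\[
Z=\max_{\|\bu\|=1}|\Phi(\mathbf X\bu)-\E\Phi(\boldsymbol\zeta)| .
\]
Then $\E Z^2\le C_0m$ and $\Pr(Z^2>C_0m)\le e^{-m}$, where $C_0$ is universal.
\end{lemma}
\begin{IEEEproof}
Let $\bu,\bu'$ be unit vectors. Rotate the phase of $\bu'$ so that $\bu^H\bu'\ge0$. This leaves $\Phi(\mathbf X\bu')$ unchanged and does not increase $\|\bu-\bu'\|$. Now $\bu+\bu'$ and $\bu-\bu'$ are orthogonal, so their images under $\mathbf X$ are independent.

Given $\mathbf X(\bu+\bu')$, the difference $\Phi(\mathbf X\bu)-\Phi(\mathbf X\bu')$ is an odd $1$-Lipschitz function of $\mathbf X(\bu-\bu')$. Gaussian concentration gives
\[
\Pr\big(|\Phi(\mathbf X\bu)-\Phi(\mathbf X\bu')|>t\big)\le2e^{-t^2/\|\bu-\bu'\|^2}.
\]
The sphere has $\delta$-nets of size at most $(3/\delta)^{2m}$ for $\delta\le1$. By the tail form of Dudley's inequality \cite[Sec.~8.1]{Vershynin}, the oscillation of $\Phi(\mathbf X\bu)$ over the sphere is at most a universal multiple of $\sqrt m+t$, with probability at least $1-2e^{-t^2}$. Gaussian concentration at one fixed $\bu$ completes the proof.
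\end{IEEEproof}

Taking $\mathbf X=\bG^H$ and $\Phi=\|\cdot\|$ gives
\begin{equation}\label{eq:norm}
\E\|\bG\|^2\le\big(\sqrt M+\sqrt{C_0N}\big)^2 .
\end{equation}
By \eqref{eq:ray}, $g^*(\bH,P)\le W(P\|\bG\|^2/M)$. Since $W$ is concave and $W\le L$, part (b) follows.

Next, let $A\subset\C^N$ be closed and invariant under a common phase rotation, with $\Pr(\boldsymbol\zeta\in A)\ge1/2$. Gaussian isoperimetry gives $\E\,\mathrm{dist}(\boldsymbol\zeta,A)\le1$. By Lemma~\ref{le:4}, the variable $\Delta_A=\max_{\|\bu\|=1}\mathrm{dist}(\bG\bu,A)^2$ satisfies
\begin{equation}\label{eq:dist}
\E\Delta_A\le C_1M,\qquad\Pr(\Delta_A>C_1M)\le e^{-M},
\end{equation}
where $C_1$ is universal.

Put $f_\mu(y)=y/(\mu+y)$ and $J(x)=\E(x+\xi)^{-1}=e^xE_1(x)$. We use the bounds \cite[5.1.20]{AS}
\begin{equation}\label{eq:J}
\tfrac12\ln(1+2/x)<J(x)<\ln(1+1/x),\qquad x>0 .
\end{equation}

\begin{lemma}\label{le:5}
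Let $\mu>0$, $\ell\ge0$ and $\tau=\E(\ell-\xi)^+=\ell-1+e^{-\ell}$. Then $\E f_\mu(\ell+\xi)\le\E f_\mu(3\tau+4\xi)$.
\end{lemma}
\begin{IEEEproof}
If $\ell\ge1$, then $\tau\ge\ell/e$ and the claim is immediate. If $\ell<1$, then $\tau\ge\ell^2/3$, so it suffices to prove $J(\mu+\ell)\ge\frac14J((\mu+\ell^2)/4)$. By \eqref{eq:J}, this follows from
\[
\Big(1+\frac2{\mu+\ell}\Big)^2\ge1+\frac4{\mu+\ell^2}.
\]
The last inequality is equivalent to $(\mu+\ell^2)(\mu+\ell+1)\ge(\mu+\ell)^2$. The difference of the two sides is $\mu(1-\ell+\ell^2)+\ell^3\ge0$.
\end{IEEEproof}

\subsection{Part (a)}
Put $\chi_i(x)=\varphi_i(2Px/M)$ and $K=C_1+2$. For $\lambda>0$, let $2\ell_i$ be the maximizer of $\chi_i(x)-\lambda x$ over $x\ge0$, and let $\tau_i=\E(\ell_i-\xi)^+$. Each $\ell_i$ is continuous in $\lambda$, vanishes for large $\lambda$, and tends to infinity as $\lambda\to0$. We may therefore choose $\lambda$ so that $2\sum_i\tau_i=KM$. Define
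\[
\psi_i(x)=\max_{r\ge0}\{\chi_i(x+r)-\lambda r\}=\chi_i(\max\{x,2\ell_i\})-\lambda(2\ell_i-x)^+ .
\]
This function is nondecreasing and $\lambda$-Lipschitz. Since $|y+w|^2\le2|y|^2+2|w|^2$,
\begin{equation}\label{eq:env}
\varphi_i(P|y+w|^2/M)\le\chi_i(|y|^2+|w|^2)\le\psi_i(|y|^2)+\lambda|w|^2 .
\end{equation}

Let $X_i$ have density proportional to $\exp(\psi_i(x)/(2\lambda)-x)$ on $x\ge0$. The ratio of this density to that of $2\xi$ is nonincreasing, so $2\xi\ge_{\rm st}X_i$. Nonnegativity of relative entropy gives
\[
2\lambda\ln\E e^{\psi_i(\xi)/(2\lambda)}\le\E\psi_i(X_i)\le\E\psi_i(2\xi).
\]
By independence and Markov's inequality, the set
\[
A=\Big\{\by:\ \sum_i\psi_i(|y_i|^2)\le\sum_i\E\psi_i(2\xi)+2\lambda\ln2\Big\}
\]
has Gaussian measure at least $1/2$. For each unit $\bu$, write $\bG\bu=\by+\bw$ with $\by\in A$ and $\|\bw\|^2\le\Delta_A$. By \eqref{eq:ray} and \eqref{eq:env},
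\[
g^*(\bH,P)\le\sum_i\E\psi_i(2\xi)+\lambda(2\ln2+\Delta_A).
\]
By \eqref{eq:dist}, both in the mean and with probability at least $1-e^{-M}$, the right side is at most
\begin{align*}
\sum_i\E\psi_i(2\xi)+\lambda KM&=\sum_i\E\chi_i(2\max\{\xi,\ell_i\})\le\sum_i\E\chi_i\big(2(\ell_i+\xi)\big)\\
&\le\sum_i\E\chi_i(6\tau_i+8\xi)\le\sum_i\E\varphi_i\Big(\frac{12P\tau_i}M+16PB\Big).
\end{align*}
The second line uses Lemma~\ref{le:5} and then \eqref{eq:jensen}. The final allocation has total power $(6K+16)P$, so its value is at most $L((6K+16)P)$.

\subsection{Part (c)}
Put $c=N/M$ and $\mu=\sigma_n^2/(\sigma_v^2\beta P)$. By \eqref{eq:ray}, the quantity $\sigma_v^2\E g^*/N$ equals
\[
S=\E\max_{\|\bu\|=1}\frac1N\sum_if_\mu(|(\bG\bu)_i|^2).
\]
Fix $0<\epsilon\le1/10$. We prove that, for all sufficiently large $c$ and uniformly in $\mu$ and $M$,
\begin{equation}\label{eq:goal}
S\le\E f_\mu\big((1+5\epsilon)\xi+\epsilon/c\big).
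\end{equation}
Taking $q=(1+5\epsilon)P$ and $p_i=\epsilon P/N$ in \eqref{eq:L}, and using \eqref{eq:jensen}, then gives $\E g^*\le L((1+6\epsilon)P)$.

\emph{Small $\mu$.} Let $\mu\le1/2$, $c\ge2$ and $\eta=c^{\epsilon-1}$. The function $k(r)=1/(\mu+\eta+r^2)$ is bounded by $1/\eta$ and is $\eta^{-3/2}$-Lipschitz. For fixed $\bu$, the variables $k(|(\bG\bu)_i|)$ are i.i.d.\ with mean $J(\mu+\eta)\ge1/3$. By the Chernoff bound, their average is below $(1-\epsilon)J(\mu+\eta)$ with probability at most $\exp(-\epsilon^2Mc^\epsilon/6)$.

An $\eta^2$-net of the sphere has at most $(3c^2)^{2M}$ points. Hence the average is at least $(1-\epsilon)J(\mu+\eta)$ on the whole net, with probability tending to one as $c\to\infty$. Moving from any $\bu$ to its nearest net point changes the average by at most $\sqrt\eta\,\|\bG\|/\sqrt N$. By \eqref{eq:norm}, this error has mean $O(\sqrt\eta)$. Since $1-f_\mu(r^2)\ge\mu k(r)$, for large $c$ we obtain
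\[
1-S\ge\mu(1-2\epsilon)J(\mu+\eta).
\]
Thus \eqref{eq:goal} holds if
\begin{equation}\label{eq:goal2}
(1-2\epsilon)(1+5\epsilon)J(\mu+\eta)\ge J\Big(\frac{\mu+\epsilon/c}{1+5\epsilon}\Big).
\end{equation}
Put $x=\mu+1/c$. The argument of $J$ on the left is at most $2x^{1-\epsilon}$, and the argument on the right is at least $\epsilon x/2$. The function $J$ is decreasing, and $J(x)\sim\ln(1/x)$ as $x\to0$. Also $(1-2\epsilon)(1+5\epsilon)(1-\epsilon)>1$. Therefore \eqref{eq:goal2} holds once $\mu$ and $1/c$ are at most some $\mu_0=\mu_0(\epsilon)>0$.

\emph{Large $\mu$.} Let $\mu\ge\mu_0$. The function $f_\mu$ is $1/\mu$-Lipschitz, so by Chebyshev's inequality the set
\[
A=\Big\{\by:\ \sum_if_\mu\big((1+\epsilon)|y_i|^2\big)\le N\,\E f_\mu\big((1+\epsilon)\xi\big)+\sqrt{8N}/\mu\Big\}
\]
has Gaussian measure at least $1/2$. Using $|y+w|^2\le(1+\epsilon)|y|^2+(1+1/\epsilon)|w|^2$, \eqref{eq:dist} and $N\ge c$, we get
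\[
S\le\E f_\mu\big((1+\epsilon)\xi\big)+\frac1\mu\Big(\sqrt{8/c}+\frac{(1+1/\epsilon)C_1}c\Big).
\]
On the other hand,
\[
\mu\,\E\big[f_\mu((1+5\epsilon)\xi)-f_\mu((1+\epsilon)\xi)\big]=\E\frac{4\epsilon\xi\mu^2}{(\mu+(1+5\epsilon)\xi)(\mu+(1+\epsilon)\xi)} .
\]
This is increasing in $\mu$, so it is at least its positive value at $\mu_0$. Hence \eqref{eq:goal} holds for large $c$.

\section{Proof of Lemma~\ref{le:3}}\label{app:D}
Take $\eta=\delta/5$ and $h=\eta^3/\varrho$. Let $n$ be the least positive integer for which $\tau=nh$ satisfies
\begin{equation}\label{eq:tau}
1+\ln(1+8\varrho\tau)\le\eta\tau .
\end{equation}
Then $n$ is polynomial in $\varrho$ and $1/\delta$. For $y>0$, define
\[
\Theta_y(z)=\begin{cases}|z|^2,&|z|^2\le y,\\ y\big(1+\ln(|z|^2/y)\big),&|z|^2>y.\end{cases}
\]
This function is subharmonic, Lipschitz and $C^1$, with bounded second derivatives off a circle. It satisfies
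\begin{equation}\label{eq:theta}
0\le\Theta_y(z)\le y\big(1+\ln(1+|z|^2/y)\big).
\end{equation}

\emph{Effect of a repair.} In \eqref{eq:repair}, $z_k'$ is holomorphic in $\omega$ on the closed unit disc. It equals $z_k$ at $\omega=0$ and has modulus $\sqrt{r_k}$ on the unit circle. Each new $z_j$ is an affine function of $z_k'$. By the sub-mean value inequality, a repair does not decrease $\E\Theta_y(z_j)$, for any $j$ and $y$. It increases both $\Theta_{r_k}(z_k)$ and $\|\bb\|^2$ by exactly $r_k-|z_k|^2$, which is at least $\eta R/\varrho$. Hence a repair does not decrease the mean of
\[
\Psi(\bb)=\sum_k\Theta_{r_k}(z_k)-\|\bb\|^2 .
\]
Since $r_k\ge R/\varrho$, \eqref{eq:theta} gives $\Theta_{r_k}(z_k)\le r_k\big(1+\ln(4\varrho)+\|\bb\|^2/(4R)\big)$. Using \eqref{eq:tau} and $\sum_kr_k\le2R$, we obtain
\begin{equation}\label{eq:psi}
\Psi(\bb)\le2\eta R\tau-\|\bb\|^2/2 .
\end{equation}
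Stop a repair loop after at most $j$ steps. By \eqref{eq:psi}, $\E\|\bb\|^2$ is bounded independently of $j$. Each step adds at least $\eta R/\varrho$ to $\|\bb\|^2$, so the loop has finite expected length. Property (i) follows. The increments of the functions above are bounded, so by optional stopping the monotonicity statements hold for a whole loop.

\emph{Effect of a refresh.} A refresh runs a complex Ornstein--Uhlenbeck process $z_j(r)$ for time $h$. On functions $F$ of $x=|z|^2$, its generator is $s(xF')'-xF'$. Applied to $\Theta_y$, this gives $s\mathbf 1\{x<y\}-\min\{x,y\}$. Given the starting point, Dynkin's formula yields
\begin{equation}\label{eq:dynkin}
\E\Theta_y(z_j(h))-\Theta_y(z_j(0))\ge s\int_0^h\Pr(|z_j(r)|^2<y)\,dr-hy .
\end{equation}
The mean change of $\|\bb\|^2$ in the $m$th refresh is $(1-e^{-h})(sM-\E\|\bb_m\|^2)$.

\emph{Power and running time.} Let $\bb_{\rm end}$ be the state after round $n$. Sum the changes of $\Psi$, starting from $\Psi(\mathbf 0)=0$, and use \eqref{eq:dynkin} and \eqref{eq:psi}. This gives
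\begin{equation}\label{eq:sum}
(1-e^{-h})\sum_{m=1}^n\big(\E\|\bb_m\|^2-sM\big)+\frac12\E\|\bb_{\rm end}\|^2\le\tau\Big(\sum_kr_k+2\eta R\Big).
\end{equation}
Since $h/(1-e^{-h})\le1+\eta$, the output has mean squared norm at most $(1+\eta)(1+3\eta)R\le(1+\delta)R$. This is (ii).

Inequality \eqref{eq:sum} also gives $\E\|\bb_{\rm end}\|^2\le8R\tau$. The mean increase of $\|\bb\|^2$ over all repairs equals the left side of \eqref{eq:sum} plus $\frac12\E\|\bb_{\rm end}\|^2$, so it is $O(R\tau)$. The expected number of repairs is therefore $O(\varrho\tau/\eta)$. Each step takes $O(MN)$ operations.

\emph{Small values.} By (i), it suffices to prove (iii) for $y\ge t_i$. Put $y'=(1+\eta)^2y$. During a refresh, the noise added to $z_i$ has variance at most $sh\le\eta^3y$. If $|z_i(0)|^2\le y$, Markov's inequality gives $\Pr(|z_i(r)|^2<y')\ge1-\eta$ for $r\le h$. Sum \eqref{eq:dynkin} for $\Theta_{y'}$ over all rounds. For the output $\bb$, we obtain
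\[
\tau\big[s(1-\eta)\Pr(|\be_i^H\bb|^2\le y)-y'\big]\le\E\Theta_{y'}(\be_i^H\bb_{\rm end})\le y'\big(1+\ln(1+8\varrho\tau)\big)\le\eta\tau y' .
\]
Here we used \eqref{eq:theta}, Jensen's inequality and \eqref{eq:tau}. Since $(1+\eta)^3/(1-\eta)\le1+5\eta$ for $\eta\le1/10$, property (iii) follows.

\end{document}
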